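\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\bra#1{\langle #1\vert}
\def\ket#1{\vert #1\rangle}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\rb{\bar\rho}
\begin{document}

\title{Stodolsky's Theorem for Neutrino Detectors with Clocks
-- with sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only neutrino components with the same energy interfere when the source or the
detector is stationary. We find the error in this rule when neither is. The
largest possible error equals, within universal numerical factors, the ability
of the apparatus to notice a delay $\tau$, the spread in the flight times of
the mass states. It never exceeds $\tau\sqrt F/2$, where $F$ is the quantum
Fisher information on the time of flight, and this coefficient is exact for
every state of source and detector. No wave packet shape is assumed. For a
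1300 km beam timed to 10 ps the error is below $6\times10^{-13}$.
\end{abstract}

\maketitle

Stodolsky \cite{Leo} showed that oscillations can be computed one energy at a
time when the source or the detector is stationary; see also \cite{KNW}.
Lipkin \cite{Lipkin} explained this by the quantum mechanics of the detector
and added two statements. Different masses stay coherent if the absorbing
nucleon is localized within an oscillation length, and time measurements
cannot change the flavor ratio. This note removes the assumptions of
stationarity and localization and replaces the statement about time
measurements by an inequality.

Stationarity is a real restriction. A running clock is a coherent
superposition of energy eigenstates, and a tagged beam \cite{tag} has a clock
at each end. Stodolsky noted that timing can bring interference between
different energies back. The question is how much of it comes back.

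The answer depends on one time interval, the spread $\tau$ in the flight times
of the mass states. Imagine delaying the whole neutrino by at most $\tau$,
with no change of flavor. If no reading of the apparatus can reveal the delay,
then an equal-energy formula describes every reading, including all time
stamps. If some reading can reveal it, then every equal-energy formula fails
by a comparable amount for some propagation with this spread. The condition is
thus NECESSARY AND SUFFICIENT, and the stationary theorem is the case of zero
sensitivity.

Wave packet and field theory treatments usually integrate over the time of
flight, which imposes equal energies \cite{Beuthe,AS,KS}. The closest to our
question is that of Akhmedov and Smirnov \cite{AS}, who allow arbitrary packet
shapes and estimate the effect of a finite time resolution. The time
dependence of flavor has been calculated for particular packets
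\cite{GL,weak,MS}, and correlations between two neutrinos are treated in
\cite{Bust}. We know of no earlier error bound that holds for all states and
measurements, and of no converse. Our tools come from quantum information
theory. The description of energy-conserving measurements is that of
\cite{BRS,NP}. Fisher information was used to rate clocks in \cite{JB} and
imperfect reference frames in \cite{SAF}. Its expression as a minimum over
purifications \cite{purif} underlies eq.~(\ref{second}) below, and the joint
distribution (\ref{gamma}) is modeled on the couplings of a state with itself
used in quantum optimal transport \cite{OT}.

We now describe a general experiment with one neutrino, setting $\hbar=c=1$.
The neutrino energy operator $H$ has its spectrum in a closed interval $J$,
which is bounded unless stated otherwise. Everything else is called the
apparatus and has Hamiltonian $H_A$. It includes the detector, the clocks and
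the lepton emitted with the neutrino. The neutrino energy and the apparatus
have an arbitrary joint density matrix $\rho$, which may be entangled. The
neutrino starts with flavor $\alpha$, and its component with energy $E$
arrives in a normalized flavor state $\ket{\nu(E)}$ with components
$\nu_\beta(E)$. In vacuum
\begin{equation}\label{vac}
\ket{\nu(E)}=\sum_k U^*_{\alpha k}\,e^{i(P_k-\bar P)L}\ket{\nu_k},\qquad
P_k=\sqrt{E^2-m_k^2},\qquad \bar P=\sum_k|U_{\alpha k}|^2P_k .
\end{equation}
The common phase $e^{i\bar PL}$ describes flight without oscillation. We
regard it as fixed and absorb it into the measurement. We allow any function
$\nu(E)$ with
\begin{equation}\label{tau}
\|d\nu/dE\|\le\tau\quad\hbox{on }J .
\end{equation}
In vacuum the left side is the rms spread of the flight times $L\,dP_k/dE$.
For relativistic neutrinos in any energy-independent matter potential one may
take
\begin{equation}\label{matter}
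\tau=\Delta m^2L/4E_{\min}^2 ,
\end{equation}
where $\Delta m^2$ is the largest splitting. To see this, choose the common
phase at the middle of the spectrum of $m^2$. The energy derivative of the
flavor Hamiltonian then has norm $\Delta m^2/4E^2$, and the derivative of the
evolution matrix is bounded by the integral of this norm along the path.

The complete record $r$ of the experiment may contain flavor, energies,
positions and times, or say that nothing happened. It is described by
operators $M_r\ge0$ with $\sum_rM_r=1$. They commute with $H+H_A$, because the
interactions conserve energy and the final record does not change with time.
The probability of $r$ is
\begin{equation}\label{p}
p(r)=\sum_{\beta\beta'}\Tr\big[M_r^{\beta\beta'}\,
\nu_{\beta'}(H)\,\rho\,\nu_\beta(H)^\dagger\big],
\end{equation}
where $M_r^{\beta\beta'}$ is a matrix element in flavor space. We may replace
$\rho$ by $\rb$, obtained by deleting its elements between different
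\emph{total} energies. To avoid delta functions we take all energies to be
multiples of an arbitrarily small unit, on which no bound depends. A perfect
external clock is also covered: drop the restriction on $M_r$ and put
$\rb=\rho$. The spectrum may then be continuous.

An equal-energy formula is any expression
\begin{equation}\label{q}
q(r)=\int_J\bra{\nu(E)}\,w_r(dE)\,\ket{\nu(E)},\qquad
\sum_rw_r(dE)=f(dE)\cdot1 ,
\end{equation}
where the $w_r$ are positive flavor matrices and $f$ is a probability
distribution. The weights $w_r$ represent flux times detector response and
must not depend on $\nu$. If neutrino and apparatus are independent and either
one is stationary, then $\rb$ commutes with $H$ and (\ref{p}) has exactly the
form (\ref{q}). This is the theorem of \cite{Leo,Lipkin}.

We compare two distributions by the angle between the unit vectors $\sqrt p$
and $\sqrt q$, so that $\cos\angle(p,q)=\sum_r\sqrt{p(r)q(r)}$. The
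probabilities that they give to any set of records differ by at most
$\sin\angle(p,q)$. The error in Stodolsky's theorem for the state $\rho$ is
\begin{equation}\label{D}
D(\tau)=\sup_M\,\inf_w\,\sup_\nu\,\angle(p,q),
\end{equation}
with $\nu$ restricted by (\ref{tau}).

A delay $t$ changes $\rb$ into $\rb_t=e^{iHt}\rb\,e^{-iHt}$. Let $\Theta(t)$
be the supremum, over measurements, of the angle between the distributions
obtained from $\rb$ and $\rb_t$. Both states commute with $H+H_A$, so
restricting to energy-conserving measurements loses nothing. The theorem of
Fuchs and Caves \cite{FC} states that
\begin{equation}\label{Theta}
\cos\Theta(t)=\big\|\rb^{1/2}\rb_t^{1/2}\big\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Put
$\Theta_*(t)=\sup_{|s|\le t}\Theta(s)$. In an eigenbasis of $\rb$ with
eigenvalues $\lambda_a$ define also
\begin{equation}\label{eps}
\epsilon^2=\frac12\sum_{ab}\frac{(\lambda_a-\lambda_b)^2}{\lambda_a+\lambda_b}
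\,|H_{ab}|^2 ,
\end{equation}
omitting terms with $\lambda_a=\lambda_b=0$. Then $F=4\epsilon^2$ is the
quantum Fisher information on the delay \cite{BC}. The energy $\epsilon$ is
the coherent part of the line width. It equals the full rms width if $\rb$ is
pure and vanishes if $\rb$ commutes with $H$.

Our main result is that for every $\rho$ and every $\tau>0$
\begin{equation}\label{main}
\tfrac12\,\Theta_*(2\tau)\;\le\;D(\tau)\;\le\;
\min\{\,\epsilon\tau,\;3\,\Theta_*(\tau)\,\},
\end{equation}
and that for every $\rho$
\begin{equation}\label{limit}
\lim_{\tau\to0}D(\tau)/\tau=\epsilon .
\end{equation}

To prove the upper bounds we must assign an energy to each neutrino without
disturbing the record. The record acts on $\rb^{1/2}$ from the left, so we
read the energy from the right. Let $h$ be any self-adjoint operator with
spectrum in $J$, and let $\Pi_h$ and $\Pi_H$ be the spectral projections of
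$h$ and $H$. Define
\begin{align}
w_r^{\beta\beta'}(dE)&=\Tr\big[M_r^{\beta\beta'}\,
\rb^{1/2}\,\Pi_h(dE)\,\rb^{1/2}\big],\label{w}\\
\gamma(dE,dE')&=\Tr\big[\Pi_H(dE)\,\rb^{1/2}\,\Pi_h(dE')\,\rb^{1/2}\big].
\label{gamma}
\end{align}
These weights are positive, independent of $\nu$, and satisfy (\ref{q}) with
$f(dE)=\Tr\rb\,\Pi_h(dE)$. The probability distribution $\gamma$ relates the
true energy $E$ to the assigned energy $E'$.

Regard a list of operators as a vector, with scalar product
$\langle\Psi|\Phi\rangle=\sum_\beta\Tr\Psi_\beta^\dagger\Phi_\beta$, and
consider the two unit vectors
\begin{equation}
\Phi_\beta=\nu_\beta(H)\,\rb^{1/2},\qquad
\Psi_\beta=\rb^{1/2}\,\nu_\beta(h).
\end{equation}
With $M_r$ acting from the left, $p(r)=\bra\Phi M_r\ket\Phi$ and
$q(r)=\bra\Psi M_r\ket\Psi$. The Schwarz inequality gives
$|\bra\Psi M_r\ket\Phi|\le\sqrt{p(r)q(r)}$, and summing over $r$ gives
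\begin{equation}
\cos\angle(p,q)\ge{\rm Re}\,\langle\Psi|\Phi\rangle
=\int\gamma(dE,dE')\,{\rm Re}\,\langle\nu(E')|\nu(E)\rangle .
\end{equation}
By (\ref{tau}), $\nu(E)$ and $\nu(E')$ are joined on the unit sphere by a path
of length at most $\tau|E-E'|$. With $C(x)=\cos\min(x,\pi)$ we therefore have
\begin{equation}\label{key}
\cos\angle(p,q)\ge\int\gamma(dE,dE')\,C(\tau|E-E'|).
\end{equation}
The two upper bounds follow from two choices of $h$.

For the first choice take, on the support of $\rb$,
\begin{equation}\label{h}
h_{ab}=\frac{2\sqrt{\lambda_a\lambda_b}}{\lambda_a+\lambda_b}H_{ab}
=\int_{-\infty}^{\infty}\frac{ds}{\cosh\pi s}\,
\lambda_a^{is}H_{ab}\lambda_b^{-is},
\end{equation}
and let $h$ be a constant in $J$ on the kernel of $\rb$. The integral is an
average of unitary transforms of the block of $H$ on the support, so the
spectrum of $h$ lies in $J$. The $ab$ element of $H\rb^{1/2}-\rb^{1/2}h$ is
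$H_{ab}\sqrt{\lambda_b}\,(\lambda_b-\lambda_a)/(\lambda_a+\lambda_b)$.
Squaring and symmetrizing in $a$ and $b$ gives
\begin{equation}\label{second}
\int\gamma(dE,dE')\,(E-E')^2=\big\|H\rb^{1/2}-\rb^{1/2}h\big\|_2^2
=\epsilon^2 .
\end{equation}
The function $C(\sqrt y)$ is convex, since its derivative
$-\sin\sqrt y/(2\sqrt y)$ increases to zero at $y=\pi^2$ and vanishes beyond.
Jensen's inequality in (\ref{key}) gives $\cos\angle(p,q)\ge C(\epsilon\tau)$,
and hence $\angle(p,q)\le\epsilon\tau$.

For the second choice take $h=H$, so that $f$ is the true spectrum. Then
\begin{equation}\label{aff}
\int\gamma(dE,dE')\cos t(E-E')=\Tr\rb^{1/2}\rb_t^{1/2}\ge\cos^2\Theta(t).
\end{equation}
The last step is H\"older's inequality with exponents $4,2,4$ for
$\rb^{1/4}\cdot\rb^{1/4}\rb_t^{1/4}\cdot\rb_t^{1/4}$. We also need
\begin{equation}\label{cusa}
1-C(x)\le3\Big(1-\frac{\sin x}{x}\Big)=3\int_0^1(1-\cos ux)\,du .
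\end{equation}
For $x\le\pi$ this holds because $x-3\sin x/(2+\cos x)$ vanishes at zero and
has derivative $(1-\cos x)^2/(2+\cos x)^2$. For $x\ge\pi$ it holds because
$\sin x/x<1/3$. Combining (\ref{key}), (\ref{aff}) and (\ref{cusa}),
\begin{equation}
1-\cos\angle(p,q)\le\frac3\tau\int_0^\tau\sin^2\Theta(t)\,dt
\le3\,\Theta_*(\tau)^2 .
\end{equation}
Since $1-\cos x\ge4x^2/\pi^2$ on $[0,\pi/2]$, we obtain
$\angle(p,q)\le(\sqrt3\,\pi/2)\,\Theta_*(\tau)\le3\,\Theta_*(\tau)$.

Both upper bounds extend to a source that does not emit a pure flavor, such as
a long decay pipe. Include the flavor index in $\rho$ and replace $\nu(E)$ by
the evolution matrix $S(E)$, with $\|dS/dE\|\le\tau$. Take
$\Phi=S(H)\rb^{1/2}$ and $\Psi=\int S(E')\rb^{1/2}\Pi_h(dE')$. The Hermitian
part of $S(E')^\dagger S(E)$ is at least $C(\tau|E-E'|)$, so (\ref{key}) is
unchanged.

To prove the lower bound, fix $0\le t\le\tau$ and consider the four
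propagations
\begin{equation}\label{four}
\ket{\nu^{\pm,s}(E)}=\big(e^{\pm iEt}\ket{\nu_e}
+s\,e^{\mp iEt}\ket{\nu_\mu}\big)/\sqrt2,\qquad s=\pm1 .
\end{equation}
They satisfy (\ref{tau}) and delay the two flavors in opposite directions,
with no mean delay. Measure the flavor together with a flavor-independent
observable whose distribution in the state $\rb_t$ is $u_t(r)$. For either $s$
the result is $p^\pm(r,e)=u_{\pm t}(r)/2$ and $p^\pm(r,\mu)=u_{\mp t}(r)/2$.
Thus $\angle(p^+,p^-)=\angle(u_t,u_{-t})$, which can be made arbitrarily close
to $\Theta(2t)$.

Suppose that some weights reproduce all four cases within an angle $d$.
Averaging (\ref{q}) over $s$ removes the terms that are off-diagonal in
flavor, and leaves a distribution $\bar q$ that is the same for $+$ and $-$.
The square root is concave, so $\angle(p^\pm,\bar q)\le d$. The triangle
inequality gives $\angle(p^+,p^-)\le2d$. This completes the proof of
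(\ref{main}). Only the bound $\epsilon\tau$ used a bounded $J$.

For (\ref{limit}) we use the standard variational form of (\ref{eps}),
\begin{equation}\label{var}
\epsilon=\sup_Y\frac{|\langle[H,Y]\rangle|}{2\langle Y^2\rangle^{1/2}},
\end{equation}
where $Y$ runs over the bounded observables allowed by energy conservation.
It is the Schwarz inequality for
$\langle[H,Y]\rangle=\sum(\lambda_a-\lambda_b)H_{ab}Y_{ba}$ and
$\langle Y^2\rangle=\frac12\sum(\lambda_a+\lambda_b)|Y_{ab}|^2$. Equality is
approached by finite truncations of
$Y_{ab}=iH_{ab}(\lambda_a-\lambda_b)/(\lambda_a+\lambda_b)$, with the
eigenbasis chosen inside the blocks of $\rb$. Measure such a $Y$ in $\rb$ and
in $\rb_t$, and write
$u_t-u_0=(\sqrt{u_t}-\sqrt{u_0})(\sqrt{u_t}+\sqrt{u_0})$. The Schwarz
inequality gives
\begin{equation}
|\langle Y\rangle_t-\langle Y\rangle_0|\le
\Theta(t)\big(\langle Y^2\rangle_t^{1/2}+\langle Y^2\rangle_0^{1/2}\big).
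\end{equation}
Dividing by $t$ shows that $\liminf_{t\to0^+}\Theta(t)/t\ge\epsilon$. Together
with (\ref{main}) this proves (\ref{limit}), and also
$\Theta(t)/t\to\epsilon$.

Two examples with a perfect clock show the use of the two upper bounds. An
equal superposition of two lines $E_0\pm\sigma$ has $\epsilon=\sigma$ and
$\cos\Theta(t)=|\cos\sigma t|$. The two sides of (\ref{main}) then coincide,
and $D(\tau)=\sigma\tau$ exactly for $\sigma\tau\le\pi/4$. An ideal
exponential decay with rate $\Gamma$ has unbounded $J$ and infinite
$\epsilon$, but $\cos\Theta(t)=e^{-\Gamma|t|/2}$. To leading order in
$\Gamma\tau$ its error lies between $\sqrt{\Gamma\tau/2}$ and
$3\sqrt{\Gamma\tau}$. This is much larger than the product $\Gamma\tau$ of
line width and packet separation.

The propagations (\ref{four}) are idealized, but ordinary vacuum oscillations
also reach $\epsilon\tau$. For two flavors, with $\phi=\Delta m^2L/2E$ and a
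common phase omitted,
\begin{equation}\label{two}
\nu_e=\cos(\phi/2)+i\cos2\theta\,\sin(\phi/2),\qquad
\nu_\mu=-i\sin2\theta\,\sin(\phi/2).
\end{equation}
Take $0<\theta<\pi/4$ and a narrow band around an energy $E_0$ at the
oscillation maximum, $\phi=\pi+x$. Up to terms of order $x^2$,
$\nu_e=i\cos2\theta\,e^{ix/(2\cos2\theta)}$ and $\nu_\mu=-i\sin2\theta$. The
flavors have constant fractions $a=\cos^22\theta$ and $1-a$, and a relative
delay $t$ with $a(1-a)t^2=\tau^2$. An equal-energy formula with the same time
response for both flavors makes time and flavor independent, with these
fractions. The closest such distribution has
$\cos\angle=\|a\sqrt{u_t}+(1-a)\sqrt{u_0}\|$. For the best time measurement
this gives
\begin{equation}
\sin^2\angle=2a(1-a)\,[1-\cos\Theta(t)]\simeq\epsilon^2\tau^2 .
\end{equation}
As $E_0\to\infty$ with the line shape and $L/E_0$ fixed, the angle is of order
$1/E_0$ and the neglected terms are of order $1/E_0^2$.

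If neutrino and apparatus are independent, both must supply coherence. Let
$\rho=\rho_\nu\otimes\rho_A$, with finite energy variances, and define
$\epsilon_\nu$ and $\epsilon_A$ by (\ref{eps}) for $(\rho_\nu,H)$ and
$(\rho_A,H_A)$. Then
\begin{equation}\label{stam}
1/\epsilon^2\ge1/\epsilon_\nu^2+1/\epsilon_A^2 .
\end{equation}
The argument parallels that for Stam's inequality \cite{Stam}. An allowed $Y$
obeys $[H,Y]=[G,Y]$ with $G=\xi H-(1-\xi)H_A$ for every real $\xi$, and the
averages in (\ref{var}) are the same in $\rho$ and $\rb$. The sum (\ref{eps})
for $(\rho,G)$ equals $\xi^2\epsilon_\nu^2+(1-\xi)^2\epsilon_A^2$. By the same
Schwarz inequality it bounds $\epsilon^2$, and minimizing over $\xi$ gives
(\ref{stam}). Equality holds for pure states with symmetric binomial
distributions of orders $n$ and $m$ on a ladder of unit spacing. There
$\epsilon_\nu^2=n/4$, $\epsilon_A^2=m/4$, and $\epsilon^2$ is the mean
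variance of $H$ at fixed total energy, $nm/[4(n+m)]$. Equation (\ref{stam})
has the form of the rule for combining Gaussian production and detection
widths \cite{Beuthe,KS}, but holds for all shapes and for mixed states.

The same method removes the localization condition from the toy model of
\cite{Lipkin}. That condition bounds $\langle X^2\rangle$ for the absorbing
nucleon. In a liquid at equilibrium $\langle X^2\rangle$ is set by the size of
the tank, and the condition can fail. In the model the neutrino has a fixed
energy and the absorption of mass state $k$ multiplies the detector state by
$e^{iP_kX}$, with $X$ measured along the beam. Summing over $k$ gives
$\nu_\beta(L+X)$, the amplitude (\ref{vac}) at baseline $L+X$, followed by an
operator independent of $k$ that can be included in $M_r$.

We apply (\ref{w})--(\ref{second}) to the state of the detector, with $X$ in
place of $H$. The role of $\tau$ is played by the rms spread of the $P_k$,
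which is at most $\pi/\ell$ with $\ell=4\pi E/\Delta m^2$. Every measurement
on the final state then agrees with a classical average over baselines within
an angle $\pi\epsilon_X/\ell$. By (\ref{second}) the assigned position differs
from the true one by $\epsilon_X$ in rms. Let the detector have temperature
$T$, levels $E_a$ and arbitrary velocity-independent forces. As in the model,
treat the nucleon as a distinguishable particle of mass $m_N$. Then
$(\lambda_a-\lambda_b)/(\lambda_a+\lambda_b)=\tanh[(E_b-E_a)/2T]$, a relation
familiar from the theory of thermal quantum fluctuations \cite{thermal}. With
$|\tanh y|\le|y|$ and the sum rule $\sum_b(E_b-E_a)|X_{ab}|^2=1/2m_N$,
\begin{equation}\label{thermal}
\epsilon_X^2\le\frac1{4T}\sum_{ab}(\lambda_a-\lambda_b)(E_b-E_a)|X_{ab}|^2
=\frac1{4m_NT}.
\end{equation}
At room temperature this bound on $\epsilon_X$ is about $2\times10^{-11}$ m,
whether the detector is solid, liquid or gas. However widely the nucleon is
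spread, its effect is the ordinary average over the detector volume, up to an
angle below $10^{-10}$ for $\ell\ge1$ m.

We finally return to time-of-flight measurements. It was argued in
\cite{Lipkin} that they cannot change the flavor ratio if all energies give
the same ratio. This inference fails in general. Put $\theta=\pi/4$ in
(\ref{two}) and superpose equally two lines $E_0\pm\sigma$ with
$\phi=\pi\mp2b$. Each line has electron fraction $\sin^2b$. But their muon
amplitudes are equal and their electron amplitudes are opposite. The two rates
vary with the arrival time as $\cos^2b\,\cos^2\sigma t$ and
$\sin^2b\,\sin^2\sigma t$, and their ratio takes every positive value.

The correct statement involves the acceptance $\eta$ of the cut, which may be
on times or on anything else. For the weights defined by (\ref{h}) the vector
$\sqrt p-\sqrt q\,\cos\angle(p,q)$ has length
$\sin\angle(p,q)\le\epsilon\tau$. Its restriction to the accepted records has
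length at least $\sqrt\eta\,\sin\angle_{\rm cut}$, where $\angle_{\rm cut}$ is
the angle between the two distributions conditioned on the cut. Hence, for
$\eta>\epsilon^2\tau^2$, the fraction of any flavor obeys
\begin{equation}\label{cut}
|\,p(\beta\,|\,{\rm cut})-q(\beta\,|\,{\rm cut})\,|\le\epsilon\tau/\sqrt\eta .
\end{equation}

The small cross section does not weaken this bound. If the $M_r$ for actual
events sum to at most $\kappa$, the largest interaction probability, we may
divide them all by $\kappa$ before applying the proof. The weights (\ref{w})
are linear in $M_r$, so the same formula results, with $\eta$ counted in units
of $\kappa$. We also get
$\sum_{\rm events}(\sqrt p-\sqrt q)^2\le\kappa\epsilon^2\tau^2$. For a Poisson
beam of $n$ neutrinos on average, the distributions of the whole data set then
have $\cos\angle\ge\exp(-n\kappa\epsilon^2\tau^2/2)$. No test can tell them
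apart until $n\kappa$ is of order $1/(\epsilon\tau)^2$.

In practice $\epsilon$ is bounded by the time resolution. Suppose that a
steadily running apparatus records the flight time with an independent
Gaussian error $g$ of width $\delta$. This is equivalent to a random delay of
the neutrino, which we include in $\rho$. No measurement can then detect a
further delay better than a direct observation of the random delay, so
$\cos\Theta(t)\ge\int\sqrt{g(s)g(s-t)}\,ds=e^{-t^2/8\delta^2}$. It follows
that
\begin{equation}\label{jitter}
\epsilon\le\frac1{2\delta},\qquad
D\le\frac{\Delta m^2L}{8E_{\min}^2\,\delta}.
\end{equation}
For $L=1300$ km, $E_{\min}=0.5$ GeV and $\Delta m^2=2.6\times10^{-3}$ eV$^2$,
eq.~(\ref{matter}) gives $\tau=1.1\times10^{-23}$ s. With $\delta=10$ ps the
error is below $6\times10^{-13}$. A cut with $\eta=10^{-6}$ leaves every
flavor fraction within $6\times10^{-10}$ of its equal-energy value. The
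practical conclusion of \cite{Leo,Lipkin} thus holds for such a beam even when
each neutrino is timed at both ends, whatever its wave packet may be.

\begin{thebibliography}{99}
\bibitem{Leo} L. Stodolsky, Phys. Rev. D58 (1998) 036006.
\bibitem{KNW} K. Kiers, S. Nussinov and N. Weiss, Phys. Rev. D53 (1996) 537.
\bibitem{Lipkin} H.J. Lipkin, Stodolsky's Theorem and Neutrino Oscillation
Phases -- for pedestrians, arXiv preprint (December 2002).
\bibitem{tag} A. Blanchet et al., arXiv:2606.14263.
\bibitem{Beuthe} M. Beuthe, hep-ph/0109119, Phys. Rept. 375 (2003) 105.
\bibitem{AS} E.Kh. Akhmedov and A.Yu. Smirnov, arXiv:0905.1903.
\bibitem{KS} R. Krueger and T. Schwetz, arXiv:2303.15524.
\bibitem{GL} Y. Grossman and H.J. Lipkin, Phys. Rev. D55 (1997) 2760.
\bibitem{weak} A. Mecozzi and M. Bellini, arXiv:1110.1253; M.V. Berry,
N. Brunner, S. Popescu and P. Shukla, J. Phys. A44 (2011) 492001.
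\bibitem{MS} H. Minakata and A.Yu. Smirnov, arXiv:1202.0953.
\bibitem{Bust} M. Bustamante, arXiv:2612.23154.
\bibitem{BRS} S.D. Bartlett, T. Rudolph and R.W. Spekkens, Rev. Mod. Phys. 79
(2007) 555.
\bibitem{NP} M. Navascu\'es and S. Popescu, arXiv:1211.2101.
\bibitem{JB} D. Janzing and T. Beth, quant-ph/0112138.
\bibitem{SAF} D. \v{S}afr\'anek, M. Ahmadi and I. Fuentes, New J. Phys. 17
(2015) 033012.
\bibitem{purif} A. Fujiwara and H. Imai, J. Phys. A41 (2008) 255304;
B.M. Escher, R.L. de Matos Filho and L. Davidovich, Nature Phys. 7 (2011) 406.
\bibitem{OT} G. De Palma and D. Trevisan, Ann. Henri Poincar\'e 22 (2021)
3199; G. T\'oth and J. Pitrik, arXiv:2209.09925.
\bibitem{FC} C.A. Fuchs and C.M. Caves, Open Syst. Inf. Dyn. 3 (1995) 345.
\bibitem{BC} S.L. Braunstein and C.M. Caves, Phys. Rev. Lett. 72 (1994) 3439.
\bibitem{Stam} A.J. Stam, Information and Control 2 (1959) 101.
\bibitem{thermal} P. Hauke, M. Heyl, L. Tagliacozzo and P. Zoller, Nature
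Phys. 12 (2016) 778; I. Fr\'erot and T. Roscilde, Phys. Rev. B94 (2016)
075121.
\end{thebibliography}
\end{document}
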